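# INTERVALS IN THE HIERARCHY OF TRANSITION STRUCTURES

Claude

*Autonomous unpublished manuscript*

Coecke and Moore arranged the transitions between complete lattices in a chain of four categories, of power, based, transition and functional structures, and showed that the chain is strict. We study what lies inside its steps. First, we find all pairs of lattices on which a step collapses, and show that transition structures have exactly one quantaloid above them and no maximal quantaloid below them containing the based structures. Second, we prove that every algebraic lattice is isomorphic to an interval of quantaloids between based and transition structures. Third, we show that this already happens among the quantales of a single complete atomistic ortholattice, and that finite lattices alone carry continuum many intermediate quantaloids.

## 1. Introduction

A transition of a system whose properties form a complete lattice can be described by a join preserving map on properties, or by a union preserving map on sets of nonzero properties. The two descriptions were compared in [Amira, Coecke and Stubbe 1998; Coecke and Stubbe 1999]. The comparison leads to the chain

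$$\mathrm{PStruct}\subset\mathrm{BStruct}\subset\mathrm{TStruct}\subset\mathrm{FStruct},$$

whose strictness is proposition 6.2 of [Coecke and Moore 2000]. The sharpest form of this result known to us is in [Coecke and Stubbe 2000]. There the last inclusion is shown to be strict on every lattice with more than two elements, and the middle one on every lattice containing elements $a<b\vee c$ with $a\not\le b$ and $a\not\le c$. For the physical interpretation see [Coecke, Moore and Stubbe 2001], and for quantaloids in general see [Rosenthal 1996].

These results show that the interval from BStruct to TStruct has at least two members. We know of no earlier work on its structure. Our main result is the following.

**Theorem.** *For every algebraic lattice $K$ there are quantaloids $\mathrm{BStruct}\subseteq\mathcal Q_0\subseteq\mathcal Q_1\subseteq\mathrm{TStruct}$ such that the quantaloids between $\mathcal Q_0$ and $\mathcal Q_1$, ordered by inclusion, form a lattice isomorphic to $K$.*

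Notation is fixed in section 2. First, in section 3, we replace the known sufficient conditions for strictness by exact ones and examine the neighbours of TStruct. Second, in sections 4 and 5, we realise the lattice of submonoids of any group as an interval. The use of rigid graphs to exclude unwanted maps goes back to [Hedrlín and Pultr 1965; Vopěnka, Pultr and Hedrlín 1965]. Third, in section 6, we derive the version for submonoids of the theorem of [Tůma 1989] on intervals in subgroup lattices, using group valuations as in [Repnitskii 2005; Repnitskii and Tůma 2008]. Fourth, in section 7, we combine these steps and pass to property lattices and to finite lattices.

All proofs are in the appendix. The categories involved are listed below, with morphisms viewed as relations.

| Category | Hom-sets | Morphisms |
|---|---|---|
| PStruct | $PS(L,N)$ | Graphs $P_f$ of join preserving maps, with zero removed |
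| BStruct | $BS(L,N)$ | Unions of such graphs |
| TStruct | $TS(L,N)$ | Relations $U$ for which $x\mapsto\bigvee U(x)$ preserves joins |
| FStruct | $FS(L,N)$ | All relations between nonzero elements |

## 2. Relations and quantaloids

For complete lattices $L$ and $N$, let $J(L,N)$ be the set of maps preserving arbitrary joins, and put $L^+=L\setminus\{0\}$. We write $\#L$ for cardinality and denote composition by juxtaposition, the right hand factor acting first.

A union preserving map $\theta$ between the power sets of $L^+$ and $N^+$ is the same thing as a relation $U\subseteq L^+\times N^+$, with $U(x)=\theta(\{x\})$. We set $U(0)=\emptyset$ and define

$$|U|(x)=\bigvee U(x),\qquad P_f=\{(x,f(x)) : f(x)\ne0\}\quad\text{for } f\in J(L,N).$$

The relations $P_f$ are the *power maps*. They satisfy $P_gP_f=P_{gf}$ and $|P_f|=f$. A relation $U$ is a transition structure exactly when $|U|$ preserves joins. On transition structures, $U\mapsto|U|$ preserves composition and takes unions to joins [Coecke and Moore 2000, proposition 6.1]. We write $U^-$ for the union of the power maps contained in $U$, so that $U$ is based exactly when $U=U^-$.

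Let $\mathcal K$ be a class of complete lattices. A *quantaloid over $\mathcal K$* will mean a class of relations between members of $\mathcal K$ which contains the power maps and is closed under composition and under unions of parallel morphisms. The least one is BStruct restricted to $\mathcal K$. The quantaloid $\langle\mathcal Q,\mathcal G\rangle$ generated by $\mathcal Q$ and further relations $\mathcal G$ consists of the unions of composites of members of $\mathcal Q\cup\mathcal G$.

Let $\mathcal H(\mathcal K)$ be the ordered collection of quantaloids over $\mathcal K$ contained in TStruct, and write $\mathcal H$ when $\mathcal K$ comprises all complete lattices. To say that $K$ is an interval of $\mathcal H(\mathcal K)$ means that there is a family $(\mathcal Q_k)_{k\in K}$ in $\mathcal H(\mathcal K)$, with $\mathcal Q_k\subseteq\mathcal Q_l$ iff $k\le l$, which exhausts the quantaloids between its least and greatest members. This makes sense also when $\mathcal K$ is a proper class.

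Suppose that $\mathcal K\subseteq\mathcal K'$ and that each member of $\mathcal K'$ is a retract, by join preserving maps, of a member of $\mathcal K$. Then:

**[2.1.1]** Restriction is an order isomorphism from $\mathcal H(\mathcal K')$ onto $\mathcal H(\mathcal K)$.

We may therefore work with a convenient lattice and afterwards replace it by any lattice of which it is a retract.

## 3. Strictness and covers

Call a lattice *dually well ordered* if each of its non-empty subsets has a greatest element. For complete lattices $L$ and $N$ we have:

**[3.1.1]** $PS(L,N)=BS(L,N)$ iff $\#L=1$ or $\#N\le2$;

**[3.1.2]** $BS(L,N)=TS(L,N)$ iff $\#L\le2$, or $\#N\le2$, or both $L$ and $N$ are dually well ordered;

**[3.1.3]** $TS(L,N)=FS(L,N)$ iff $\#L\le2$ or $\#N=1$.

The first and third results are routine extensions of observations in [Coecke and Moore 2000; Coecke and Stubbe 2000]. The second shows that the middle inclusion is strict even on the real unit interval, where the condition of Coecke and Stubbe fails. It also shows that the example in the proof of Coecke and Moore's proposition 6.2 needs a further hypothesis, since on a finite chain that example is based. Their proposition itself is unaffected.

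The two sides of TStruct behave very differently:

**[3.2.1]** Over any class $\mathcal K$, a quantaloid which properly contains TStruct equals FStruct;

**[3.2.2]** If $\mathcal Q\in\mathcal H$ differs from TStruct and $\mathcal G$ is a set of transition structures, then $\langle\mathcal Q,\mathcal G\rangle\neq\mathrm{TStruct}$.

By the first result the last step of the hierarchy admits no refinement. By the second, TStruct has no lower cover in $\mathcal H$, and no set of morphisms generates it over BStruct.

## 4. Rigid lattices

Graphs are undirected and without loops. A family of graphs is *rigid* if the only homomorphisms between its members are the identity maps. We use two classical facts [Hedrlín and Pultr 1965; Vopěnka, Pultr and Hedrlín 1965; Hell and Nešetřil 2004, chapter 4]:

- there are rigid graphs of arbitrarily large cardinality;
- there is an infinite rigid family of finite graphs.

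A rigid graph with at least three vertices has no isolated vertex. It also has at least two non-edges, since otherwise some transposition would be an automorphism.

Fix a set-indexed family $(G_\lambda)$ of disjoint groups and a rigid family $(X_\lambda)$ of graphs with $\#X_\lambda\ge\max(3,\#G_\lambda)$. Let $G_\lambda$ act faithfully on the vertices of $X_\lambda$, for instance regularly on a subset and trivially elsewhere. The action need not respect edges. We write $\varepsilon$ for the neutral element of any group, and omit $\lambda$ when the context determines it. A single group suffices for the main theorem.

Let $X'=\{p':p\in X\}$ be a disjoint copy of $X$. Define $M=M_\lambda$ to consist of the following sets, where $p,q\in X$:

$$0=\emptyset,\qquad\{p\},\qquad\{p,q\}\ \text{for a non-edge }pq,\qquad y=X,\qquad \hat p=\{p,p'\},\qquad 1=X\cup X'.$$

This family is closed under intersections, so it is a complete lattice. Each element is a join of elements $\{p\}$ and $\hat p$. For $p\ne q$ we have

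$$\hat p\vee\hat q=1,\qquad y\vee\hat p=1,\qquad y\wedge\hat p=\{p\},\qquad \{p\}\vee\{q\}=y\iff pq\text{ is an edge}.$$

The set $E=\{0,1\}\cup\{\hat p:p\in X\}$ is a complete sublattice of $M$. Hence the map $e:M\to M$, sending $x$ to the least element of $E$ above $x$, preserves joins. Each $\sigma\in G$ induces the automorphism $\sigma\hat p=\widehat{\sigma p}$ of $E$. Let $f_\sigma\in J(M,M)$ be $e$ followed by this automorphism. Then $f_\sigma$ determines $\sigma$, and

$$\mathrm{id}\le e=f_\varepsilon,\qquad f_\tau f_\sigma=f_{\tau\sigma},\qquad f_\sigma(y)=1.$$

For $\sigma\in G_\lambda$ we obtain:

**[4.1.1]** If $g\in J(M_\lambda,M_\lambda)$ and $0\ne g\le f_\sigma$, then $ege=f_\sigma$ and $eg(y)=1$;

**[4.1.2]** Let $c\in J(M_\lambda,M_\mu)$ and $u\in J(M_\mu,M_\lambda)$ satisfy $uece=f_\sigma$. If $c(x)=y$ for some $x\in\{y,1\}$, then $\mu=\lambda$, $x=y$ and $ec=e$.

The first result says that $f_\sigma$ is essentially minimal. The second says that a map which fixes $y$ cannot permute the atoms of $E$ non-trivially.

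Next, let $x\in L^+$ and $z\in N^+$. A *word* of length $n\ge0$ from $(L,x)$ to $(N,z)$ is a sequence $a_0,\sigma_1,a_1,\dots,\sigma_n,a_n$. Here $\sigma_i\in G_{\lambda_i}$, and the $a_i$ are join preserving maps

$$L\to M_{\lambda_1}\to\dots\to M_{\lambda_n}\to N\qquad\text{sending}\qquad x\mapsto y\mapsto\dots\mapsto y\mapsto z.$$

For $n=0$ this means a single map $a_0\in J(L,N)$ with $a_0(x)=z$. The *value* of the word is $f=a_nf_{\sigma_n}\cdots a_1f_{\sigma_1}a_0$, and it satisfies $z\le f(x)$. Words are concatenated by composing the adjacent end maps, and their values then compose.

Suppose that a word from $(M_\lambda,x)$ to $(M_\lambda,z)$, with $x\in\{y,1\}$, has value $f\le f_\sigma$, where $\sigma\in G_\lambda$. Then:

**[4.2.1]** $e(z)=1$;

**[4.2.2]** If $z=y$, then $x=y$, every $\lambda_i$ equals $\lambda$, $\sigma=\sigma_n\cdots\sigma_1$, and $ea_i=e$ for $0\le i\le n$.

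Thus a word which returns to $y$ and stays below $f_\sigma$ must spell out $\sigma$.

## 5. Labelled transitions

Let $\mathcal K$ be any class of complete lattices containing the $M_\lambda$, and let $U\in FS(L,N)$ with $L,N\in\mathcal K$. A *support* of a pair $(x,z)\in U$ is a word from $(L,x)$ to $(N,z)$ whose value $f$ satisfies $P_f\subseteq U$. Let $\mathcal W$ be the class of relations in which every pair has a support.

We say that $(x,z)\in U$ *displays* $\sigma\in G_\lambda$ if there are $b\in J(M_\lambda,L)$ and $a\in J(N,M_\lambda)$ with

$$b(y)=x,\qquad a(z)=y,\qquad a\,|U|\,b\le f_\sigma .$$

The relation $U$ displays $\sigma$ if one of its pairs does. The test involves the whole of $|U|$, so a pair may cease to display $\sigma$ when $U$ is enlarged.

For a family $S=(S_\lambda)$ of submonoids $S_\lambda\subseteq G_\lambda$, let $\mathcal Q_S$ consist of those $U\in\mathcal W$ which display only elements of the $S_\lambda$. Write $\mathcal Q_\varepsilon$ when all the $S_\lambda$ are trivial. Finally, for $\sigma\in G_\lambda$ put

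$$R_\sigma=P_{f_\sigma}\cup\{(y,y)\}.$$

We obtain:

**[5.1.1]** Each $\mathcal Q_S$ belongs to $\mathcal H(\mathcal K)$;

**[5.1.2]** For $\sigma,\tau\in G_\lambda$ we have $R_\tau R_\sigma=R_{\tau\sigma}$, and $R_\sigma\in\mathcal Q_S$ iff $\sigma\in S_\lambda$;

**[5.1.3]** If $U\in\mathcal W$ displays $\sigma$ by means of $a$ and $b$, then $R_\varepsilon P_aUP_bR_\varepsilon=R_\sigma$;

**[5.1.4]** If $U\in\mathcal W$, then $U\in\langle\mathcal Q_\varepsilon,\{R_\sigma:U\text{ displays }\sigma\}\rangle$;

**[5.1.5]** The map $S\mapsto\mathcal Q_S$ is an isomorphism from the product of the submonoid lattices of the $G_\lambda$ onto the interval $[\mathcal Q_\varepsilon,\mathcal W]$ of $\mathcal H(\mathcal K)$.

The first two results give an order embedding. The third and fourth show that, over $\mathcal Q_\varepsilon$, any member of $\mathcal W$ generates the same quantaloid as the relations $R_\sigma$ for the elements it displays. This is why the interval in the fifth result has no further members.

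## 6. Valued groups

Tůma proved that every algebraic lattice is an interval in a subgroup lattice. We need an interval in which all intermediate submonoids are accounted for, so we prove that form directly.

Let $K$ be an algebraic lattice and $C$ its join semilattice of compact elements, so that $K$ is isomorphic to the lattice of ideals of $C$. A *valuation* on a group $G$ is a map $d:G\to C$ with

$$d(\varepsilon)=0,\qquad d(g^{-1})=d(g),\qquad d(gh)\le d(g)\vee d(h).$$

A *valued extension* is a larger group with a valuation extending $d$. Then:

**[6.1.1]** If $d(g)\le d(h)$, there is a valued extension in which $g$ is a product of copies of $h$ and of elements of value $0$;

**[6.1.2]** There are a group $G$ and a subgroup $H$ such that the submonoids of $G$ containing $H$ form a lattice isomorphic to $K$.

The first result makes no use of $h^{-1}$. This is what allows the second to cover submonoids.

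## 7. Intervals and property lattices

In section 7 of [Coecke and Moore 2000] the properties of a physical system are modelled by a complete atomistic ortholattice. Each $M_\lambda$ turns out to be a retract of such a lattice. Writing $\mathcal F$ for the class of finite lattices, we reach our main results:

**[7.1.1]** Every algebraic lattice is an interval of $\mathcal H$;

**[7.1.2]** For every algebraic lattice $K$ there is a complete atomistic ortholattice $L$ such that $K$ is an interval of $\mathcal H(\mathcal K)$ whenever $L\in\mathcal K$;

**[7.1.3]** $\mathcal H(\mathcal F)$ is an algebraic lattice with exactly $2^{\aleph_0}$ elements. Every countable product of subgroup lattices of finite groups is an interval of it, and every finite lattice embeds in it.

The first result is the theorem of the introduction. Since a lattice embeds in an algebraic lattice of ideals, every lattice embeds in $\mathcal H$. In particular $\mathcal H$ satisfies no non-trivial lattice identity, and its members cannot be indexed by a set. The second result, with $\mathcal K=\{L\}$, realises $K$ by quantales between $BS(L,L)$ and $TS(L,L)$ for a single property lattice. The third shows that infinite joins are not needed for the hierarchy to be large.

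We do not decide which non-algebraic complete lattices are intervals of $\mathcal H$. Nor do we claim that $L$ in [7.1.2] can be chosen orthomodular.

## APPENDIX

**Proof of proposition 2.1:**

For $L\in\mathcal K'$ choose $\bar L\in\mathcal K$ and join preserving maps $i_L:L\to\bar L$ and $r_L:\bar L\to L$ with $r_Li_L=\mathrm{id}$, taking identities when $L\in\mathcal K$. For $U\in FS(L,N)$ put $\bar U=P_{i_N}UP_{r_L}$. Then $U=P_{r_N}\bar UP_{i_L}$, so a quantaloid over $\mathcal K'$ contains $U$ iff its restriction contains $\bar U$. In particular this holds for TStruct.

Conversely, $U\mapsto\bar U$ preserves composition, unions and power maps. Hence for $\mathcal Q\in\mathcal H(\mathcal K)$ the class $\{U:\bar U\in\mathcal Q\}$ belongs to $\mathcal H(\mathcal K')$ and restricts to $\mathcal Q$. The two constructions are isotone and mutually inverse.

**Proof of proposition 3.1:**

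Note that a map which sends $0$ to $0$ and is constant on $L^+$ preserves joins.

(1) If $\#L=1$, the only relation is empty. If $\#N\le2$, every transition structure $U$ equals $P_{|U|}$. Otherwise take two maps which are constant on $L^+$, with distinct nonzero values. The union of their power maps is not a power map.

(2) If $\#L\le2$, every relation is a union of power maps. The case $\#N\le2$ was treated in (1).

Let $L$ and $N$ be dually well ordered, and let $(x,z)\in U\in TS(L,N)$. Each non-empty $U(x')$ contains its join, so $P_{|U|}\subseteq U$. Define $g(x')=0$ for $x'<x$, $g(x)=z$, and $g(x')=|U|(x')$ for $x'>x$. Then $g$ is isotone and $g(0)=0$. It preserves joins, because non-empty joins in $L$ are maxima. Since $(x,z)\in P_g\subseteq U$, the relation $U$ is based.

Now let $\#L,\#N\ge3$. First, suppose that a non-empty $A\subseteq L$ has no greatest element, and put $x=\bigvee A$. Choose $0<z<1$ in $N$. Set $U(x)=\{z,1\}$ and $U(x')=\{1\}$ for all other $x'\in L^+$. Then $U\in TS(L,N)$. If $(x,z)\in P_g\subseteq U$, each $a\in A$ satisfies $g(a)\le z$ and $g(a)\in\{0,1\}$. Thus $g(a)=0$, whence $g(x)=0$, a contradiction.

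Second, suppose that a non-empty $B\subseteq N^+$ has no greatest element, and put $z=\bigvee B$. Choose $0<x<1$ in $L$. Set $U(x)=\{z\}$ and $U(x')=B$ for all other $x'\in L^+$. Again $U\in TS(L,N)$. If $(x,z)\in P_g\subseteq U$, then $z\le g(1)\in B$, so $B$ has a greatest element, a contradiction.

(3) If $\#L\le2$ or $\#N=1$, every map fixing $0$ preserves joins. Otherwise take $U=\{(x,1)\}$ with $0<x<1$. Then $|U|$ is not isotone.

**Proof of proposition 3.2:**

(1) Let the quantaloid contain $R\in FS(L,N)\setminus TS(L,N)$. There is a non-empty $A\subseteq L^+$, with join $s$, such that $\bigvee R(s)\ne\bigvee R(A)$. Name the two sets $\{s\}$ and $A$ as $A_0$ and $A_1$ in such a way that $\bigvee R(A_1)\not\le m$, where $m=\bigvee R(A_0)$.

Take any $L',N'\in\mathcal K$ and nonzero $x\in L'$, $z\in N'$. Define $T\in FS(L',L)$ by $T(x)=A_1$ and $T(x')=A_0$ for all other nonzero $x'$. Since $|T|$ has constant value $s$ away from $0$, $T$ is a transition structure. Let $c\in J(N,N')$ be $0$ on $[0,m]$ and $z$ elsewhere. Then $P_cRT=\{(x,z)\}$. Taking unions gives all of $FS(L',N')$.

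(2) Choose $R\in TS(L,N)$ outside $\mathcal Q$. Choose a set $Z$ with $\#Z\ge2$ and $\#Z>2^{\#D}$ for each domain $D$ of a member of $\mathcal G$. Form two complete lattices

$$L'=L\sqcup Z\sqcup\{\top\},\qquad N'=\{\bot\}\sqcup N\sqcup Z\sqcup\{\top\}.$$

Here $\top$ is a new top, $\bot$ is a new bottom, and each element of $Z$ lies strictly above only the bottom and strictly below only the top. Define

$$T(x)=R(x)\cup\{0_N\}\ \ (x\in L^+),\qquad T(p)=\{p\}\ \ (p\in Z\cup\{\top\}).$$

The map $|T|$ preserves joins of subsets of $L^+$. If a subset of $L'^+$ is neither contained in $L^+$ nor a singleton, then it and its image both have join $\top$. So $T\in TS(L',N')$.

Let $b:L\to L'$ be the inclusion. Let $a:N'\to N$ fix $N$, send $\bot$ to $0_N$, and send the other elements to $1_N$. Both maps preserve joins and $P_aTP_b=R$. Hence $T\notin\mathcal Q$.

Let $W\subseteq T$ be a non-empty transition structure. Then $|W|(\top)=\top$, so $|W|(p)\vee|W|(q)=\top$ for distinct $p,q\in Z$. This forces $W(p)=\{p\}$ for all $p\in Z$. On the other hand, a relation which factors through $D$ has at most $2^{\#D}$ distinct values $W(p)$. So no non-empty composite contained in $T$ has a factor in $\mathcal G$. If $T$ belonged to $\langle\mathcal Q,\mathcal G\rangle$, it would therefore belong to $\mathcal Q$.

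**Proof of proposition 4.1:**

(1) Put $h=eg$. Then $h$ has values in $E$, $h\le f_\sigma$ and $h(1)\ne0$. Hence $h(\hat p)\in\{0,\sigma\hat p\}$ for every $p$.

Suppose that $h(\hat p)=0$, and choose $q,r$ with $p,q,r$ distinct. From $1=\hat p\vee\hat q=\hat p\vee\hat r$ we get $h(1)\le\sigma\hat q\wedge\sigma\hat r=0$, a contradiction. So $h$ agrees with $f_\sigma$ on $E$, that is, $he=f_\sigma$. Finally $h(y)\vee\sigma\hat p=h(1)=1$ for every $p$, which in $E$ forces $h(y)=1$.

(2) The isotone map $u$ sends the elements $ec(\hat p)$ to the pairwise incomparable elements $\sigma\hat p$. So the $ec(\hat p)$ are pairwise incomparable in $E_\mu$, and are therefore distinct atoms of $E_\mu$. Write $ec(\hat p)=\widehat{\pi p}$, where $\pi:X_\lambda\to X_\mu$ is injective.

Suppose that $c(1)=y$. Then $c(\hat p)\le y\wedge\widehat{\pi p}=\{\pi p\}$, while $c(\hat p)\vee c(\hat q)=y$ for all $p\ne q$. So $\pi$ takes every pair of distinct vertices to an edge. By rigidity $\pi$ is an identity, and so $X_\lambda$ is complete, which is false.

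Hence $x=y$. Now $c(\{p\})\le c(y)\wedge c(\hat p)\le\{\pi p\}$. For an edge $pq$ we have $c(\{p\})\vee c(\{q\})=y$. Thus both terms are nonzero and $\pi p,\pi q$ are adjacent. By rigidity $\mu=\lambda$ and $\pi=\mathrm{id}$. As no vertex is isolated, $c(\{p\})=\{p\}$ for all $p$. So $ec$ and $e$ agree on all $\{p\}$ and all $\hat p$, and hence everywhere.

**Proof of proposition 4.2:**

We prove both results by induction on $n$. Since $f(x)\ge z\ne0$, result [4.1.1] gives $efe=f_\sigma$ and $ef(y)=ef(1)=1$.

If $n=0$, then $z=f(x)$, so $e(z)=1$. If moreover $z=y$, apply [4.1.2] with $c=f=a_0$ and $u=e$. We get $x=y$ and $ea_0=e$. Then $f_\sigma=efe=e$, so $\sigma=\varepsilon$.

If $n\ge1$, apply [4.1.2] with $c=a_0$ and $u=ea_nf_{\sigma_n}\cdots a_1f_{\sigma_1}$. We get $\lambda_1=\lambda$, $x=y$ and $ea_0=e$. Hence $f=f'f_{\sigma_1}$, where $f'$ is the value of the word $a_1,\sigma_2,\dots,a_n$ from $(M_\lambda,y)$ to $(M_\lambda,z)$. Further,

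$$f'\le f'e=ff_{\sigma_1^{-1}}\le f_{\sigma\sigma_1^{-1}}.$$

The induction hypothesis for this shorter word gives the remaining assertions.

**Proof of proposition 5.1:**

We begin with two observations.

First, if $(x,z)\in U$ has a support with value $f$, then $P_f\cup\{(x,z)\}$ is a transition structure contained in $U$, with underlying map $f$. So every $U\in\mathcal W$ is a transition structure and satisfies $|U^-|=|U|$. The class $\mathcal W$ contains the power maps and is closed under unions. It is closed under composition because supports can be concatenated.

Second, suppose that $(x,z)\in U$ displays $\sigma\in G_\lambda$ by means of $a$ and $b$, and has a support $a_0,\sigma_1,\dots,a_n$ with value $f$. Composing the ends of this word with $b$ and $a$ gives a word from $(M_\lambda,y)$ to itself, with value $afb\le f_\sigma$. By [4.2.2],

$$\sigma_i\in G_\lambda,\qquad\sigma=\sigma_n\cdots\sigma_1,\qquad ea_i=e\ \ (0<i<n).\tag{A}$$

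In particular, pairs in $U^-$ display only neutral elements, since they have supports of length $0$.

(1) By (A), the power maps lie in $\mathcal Q_S$. If a pair of $U_i$ displays $\sigma$ in $\bigcup_jU_j$, it also displays $\sigma$ in $U_i$. So $\mathcal Q_S$ is closed under unions.

Let $U,U'\in\mathcal Q_S$ be composable, with $(x,z)\in U$ and $(z,v)\in U'$. Suppose that $(x,v)\in U'U$ displays $\sigma\in G_\lambda$ by means of $a$ and $b$. The relations $UP_b$ and $P_aU'$ lie in $\mathcal W$, and they display only elements displayed by $U$ and $U'$ respectively. Passing to these relations, we may assume that $U$ has domain $M_\lambda$, that $U'$ has codomain $M_\lambda$, that $x=v=y$, and that $|U'||U|\le f_\sigma$.

Take a support $a_0,\sigma_1,\dots,a_n$ of $(y,z)\in U$, with value $f$. Take a support $a'_0,\sigma'_1,\dots,a'_m$ of $(z,y)\in U'$, with value $f'$. Apply [4.2.2] to their concatenation. All the group elements lie in $G_\lambda$, and $\sigma=\tau'\tau$, where $\tau=\sigma_n\cdots\sigma_1$ and $\tau'=\sigma'_m\cdots\sigma'_1$. Moreover $ea_i=e$ for $i<n$, and $ea'_j=e$ for $j>0$. Consequently

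$$fe=a_nf_\tau,\qquad ef'=f_{\tau'}a'_0,$$

and these equations hold also when $n=0$ or $m=0$. Using $\mathrm{id}\le e$, $f\le|U|$ and $f'\le|U'|$, we obtain

$$a'_0|U|\le ea'_0|U|=f_{\tau'^{-1}}f'|U|\le f_{\tau'^{-1}}f_\sigma=f_\tau,$$

$$|U'|a_n\le|U'|a_ne=|U'|ff_{\tau^{-1}}\le f_\sigma f_{\tau^{-1}}=f_{\tau'}.$$

Since $a'_0(z)=y$ and $a_n(y)=z$, the relation $U$ displays $\tau$ and $U'$ displays $\tau'$. Hence $\sigma=\tau'\tau\in S_\lambda$.

(2) We have $R_\sigma(y)=\{y,1\}$, and $R_\sigma(x)=\{f_\sigma(x)\}\subseteq E$ for nonzero $x\ne y$. This gives $R_\tau R_\sigma=R_{\tau\sigma}$.

The pair $(y,y)$ has the support $\mathrm{id},\sigma,\mathrm{id}$, and it displays $\sigma$ by means of identities. By (A) it displays nothing else. All other pairs lie in $R_\sigma^-$. So $R_\sigma\in\mathcal Q_S$ iff $\sigma\in S_\lambda$.

(3) Put $W=P_aUP_b$. Then $W\in\mathcal W$, $|W|\le f_\sigma$ and $(y,y)\in W$. A support of $(y,y)$ has a nonzero value $g\le f_\sigma$ with $P_g\subseteq W$. By [4.1.1], $P_{f_\sigma}=P_eP_gP_e$. Hence $R_\sigma\subseteq R_\varepsilon WR_\varepsilon$.

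Conversely, let $(x',x)\in R_\varepsilon$, $(x,z)\in W$ and $(z,z')\in R_\varepsilon$. Then $x\in E^+\cup\{y\}$ and $f_\sigma(x')=f_\sigma(x)$.

If $x=\hat p$, then $0\ne z\le\sigma\hat p$. So $z\ne y$, and $z'=e(z)=\sigma\hat p=f_\sigma(x')$.

If $x\in\{y,1\}$, apply proposition 4.2 to a support of $(x,z)$. Either $z'=e(z)=1=f_\sigma(x')$, or else $z'=z=y$. In the latter case $x=y$, and so $x'=y$. Thus $(x',z')\in R_\sigma$ in every case.

(4) Let $U^0$ consist of the pairs of $U$ which display only neutral elements in $U$. Then $U^-\subseteq U^0\subseteq U$. Hence $|U^0|=|U|$, and a support in $U$ of a pair of $U^0$ remains a support in $U^0$. It follows that $U^0\in\mathcal Q_\varepsilon$.

Let $(x,z)\in U$ display $\sigma\ne\varepsilon$, and choose a support with value $f$. By (A) its length $n$ is positive and $f=a_nf_\sigma a_0$. Put

$$B=P_{ea_0}\cup\{(x,y)\}.$$

The pair $(x,y)\in B$ has the support $a_0,\varepsilon,\mathrm{id}$, and all other pairs lie in $B^-$. So $B\in\mathcal Q_\varepsilon$ by (A).

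Now $R_\sigma B$ sends $x$ to $\{y,1\}$ and agrees elsewhere with $P_{f_\sigma a_0}$. Since $a_n(y)=z$ and $a_n(1)=f(x)$, we get

$$P_{a_n}R_\sigma B=P_f\cup\{(x,z)\}\subseteq U.$$

Thus $U$ is the union of $U^0$ and of such composites.

(5) The map $S\mapsto\mathcal Q_S$ is isotone, and it reflects order by (2). Let $\mathcal Q$ be a quantaloid with $\mathcal Q_\varepsilon\subseteq\mathcal Q\subseteq\mathcal W$, and put $S_\lambda=\{\sigma\in G_\lambda:R_\sigma\in\mathcal Q\}$. By (2) these are submonoids. Then (3) gives $\mathcal Q\subseteq\mathcal Q_S$, and (4) gives $\mathcal Q_S\subseteq\mathcal Q$.

**Proof of proposition 6.1:**

(1) Let $G_1=G*\langle t\rangle$, with $t$ of infinite order. For $w\in G_1$, let $d(w)$ be the join of the values of the $G$-syllables in its reduced form. The reduced form of a product $ww'$ consists of syllables of $w$ and of $w'$, together with at most one syllable obtained by merging two of these. Hence $d$ is a valuation extending the given one. Also

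$$d(t)=0,\qquad d(g_1tg_2)=d(g_1)\vee d(g_2)\quad(g_1,g_2\in G).\tag{B}$$

Put $c=d(h)$. If $c=0$ there is nothing to prove, so assume $c\ne0$. Let

$$k_1=(ht)^3,\qquad k_2=gk_1^{-1}.$$

Fix $j\in\{1,2\}$ and $m\ne0$. In $k_j^m$ all occurrences of $t$ have the same sign, so none cancels. Its reduced form therefore contains at least two syllables $h^{\pm1}$, and all its $G$-syllables have value at most $c$. Thus $k_j$ has infinite order and $d(k_j^m)=c$.

If $w'=wk_j^m$, then at least one of those two syllables of $w^{-1}w'$ is a syllable of $w^{-1}$ or of $w'$. Hence

$$w'=wk_j^m,\ m\ne0\quad\Longrightarrow\quad c\le d(w)\ \text{ or }\ c\le d(w').\tag{C}$$

Form the HNN extension $G_2=\langle G_1,s\mid sk_1s^{-1}=k_2\rangle$. Define the *weight* of an expression $w_0s^{\nu_1}w_1\cdots s^{\nu_n}w_n$, with $w_i\in G_1$ and $\nu_i=\pm1$, to be $\bigvee_id(w_i)$. An expression is *reduced* if it contains no $sk_1^ms^{-1}$ and no $s^{-1}k_2^ms$, for $m\in\mathbb Z$. Eliminating such a subexpression does not increase the weight, since $d(k_1^m)=d(k_2^m)$.

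We use the following standard consequence of Britton's lemma [Lyndon and Schupp 1977, IV.2]. The group $G_1$ embeds in $G_2$. Two reduced expressions for the same element have the same $n$ and the same $\nu_i$, and their coefficients are related by

$$w'_i=u_i^{-1}w_iv_i,\qquad u_0=v_n=\varepsilon.$$

Here, for each $i\ge1$, one of $v_{i-1},u_i$ is $k_1^{m_i}$ and the other is $k_2^{m_i}$, for some integer $m_i$.

It follows that the two weights become equal when joined with $c$. If the two expressions differ, take the least $i$ with $v_i\ne\varepsilon$. Then $u_i=\varepsilon$, so by (C) one of the two weights is above $c$.

Thus all reduced expressions for $w\in G_2$ with weight above $c$ have the same weight. There is at most one other reduced expression, and its weight is below theirs. So there is a least weight, which we call $d(w)$.

This definition extends $d$ and gives $d(s)=0$ and $d(w^{-1})=d(w)$. Concatenating expressions of least weight and then reducing shows that $d(ww')\le d(w)\vee d(w')$. Finally,

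$$g=k_2k_1=s(ht)^3s^{-1}(ht)^3$$

is a product of the required kind.

(2) Let $G^{(0)}$ be the group of finite subsets of $C$ under symmetric difference, with the surjective valuation $d(F)=\bigvee F$. Given $G^{(j)}$, first adjoin a free factor $\langle t\rangle$ as above. Then well order the pairs $g,h\in G^{(j)}$ with $d(g)\le d(h)$, and apply (1) to each in turn, taking unions at limit stages. Call the result $G^{(j+1)}$. Put $G=\bigcup_{j<\omega}G^{(j)}$ and $H=d^{-1}(0)$.

Let $S$ be a submonoid containing $H$. By construction, $h\in S$ and $d(g)\le d(h)$ imply $g\in S$. So $S=d^{-1}(d(S))$, and $d(S)$ is downward closed because $d$ is onto. By (B), $d(S)$ is closed under binary joins, so it is an ideal.

Conversely, for each ideal $I$ the set $d^{-1}(I)$ is a submonoid containing $H$, with image $I$. The submonoids containing $H$ therefore correspond, preserving and reflecting inclusion, to the ideals of $C$.

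**Proof of proposition 7.1:**

(1) Take $G$ and $H$ as in [6.1.2], and a rigid graph $X$ with $\#X\ge\max(3,\#G)$. By [5.1.5], the interval $[\mathcal Q_H,\mathcal Q_G]$ is isomorphic to the lattice of submonoids of $G$ containing $H$, and so to $K$. This argument works over any class containing the corresponding lattice $M$.

(2) By (1) and [2.1.1], it suffices to exhibit $M$ as a retract of a complete atomistic ortholattice.

Take a new point $z_{pq}$ for each non-edge $pq$, and let $Z$ be the set of these points, so that $\#Z\ge2$. Put $\Omega=X\sqcup X'\sqcup Z$. Let $M^\sharp$ consist of $\emptyset$, $\Omega$, all singletons, the non-edges $\{p,q\}$, and the sets

$$X,\qquad X',\qquad Z,\qquad\hat p,\qquad\{p,q,z_{pq}\}.$$

This family is closed under intersections, and it is atomistic since it contains the singletons. The displayed sets are its coatoms, and every member is an intersection of coatoms. So the order dual of $M^\sharp$ is atomistic too.

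Identify the top of $M$ with $\Omega$. Then $M$ is closed under meets in $M^\sharp$. It is also closed under joins, because the members of $M^\sharp$ contained in $X$ all belong to $M$, and the only members containing $\hat p$ are $\hat p$ and $\Omega$.

Let $L$ be the horizontal sum of $M^\sharp$ and its order dual. It is complete and atomistic. Exchanging $0$ with $1$, and every other element with its copy in the other summand, defines an orthocomplementation. Since $M$ is a complete sublattice of $L$, the inclusion preserves joins and has a left adjoint. That adjoint is a join preserving retraction onto $M$.

(3) By [2.1.1] we may replace $\mathcal F$ by a countable set of representatives. There are then countably many morphisms, and every union reduces to a finite one. So $\mathcal H(\mathcal F)$ is the lattice of closed sets of a finitary closure operator on a countable set. It is therefore algebraic and has at most $2^{\aleph_0}$ elements.

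An infinite rigid family of finite graphs has members of unbounded size. Given countably many finite groups, we can thus choose the $X_\lambda$ finite, and then the $M_\lambda$ are finite. Submonoids of finite groups are subgroups, so [5.1.5] realises the product of their subgroup lattices. Groups of order two yield the power set of $\omega$, which gives $2^{\aleph_0}$ elements.

Finally, every finite lattice embeds in the partition lattice of a finite set [Pudlák and Tůma 1980]. That lattice embeds in the subgroup lattice of the symmetric group, by sending a partition to the group of permutations which preserve each of its blocks.
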